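\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\tM}{\tilde M}
\newcommand{\tI}{\tilde I}
\newcommand{\tJ}{\tilde J}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tZ}{\tilde Z}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\trho}{\tilde\rho}

\begin{document}

\title{Blowing up generalized K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We adapt the Hamiltonian flow used by Hitchin~\cite{hitchin2} and by Apostolov--Dloussky~\cite{AD} to solve the blow-up problem for generalized K\"ahler manifolds. The blow-up along a compact generalized Poisson submanifold is generalized K\"ahler whenever it exists as a generalized complex manifold, and the structure only has to be changed near the exceptional divisor. This removes the extra hypotheses of Cavalcanti--Gualtieri and van der Leer Dur\'an. We also prove a converse, and a version for singular centres.
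\end{abstract}

\maketitle

\section{Introduction}

A {\it generalized K\"ahler structure} on a manifold $M$ is given by a Riemannian metric $g$ and two $g$-orthogonal complex structures $I$ and $J$ whose fundamental forms satisfy
$$d^c_I\omega_I+d^c_J\omega_J=0,\qquad dd^c_I\omega_I=0.$$
The closed form $H=d^c_I\omega_I$ need not be exact, and $I$ and $J$ may induce different orientations. These structures arose in physics~\cite{GHR}, and Gualtieri~\cite{gualtieri1} identified them with certain commuting pairs of generalized complex structures. By a theorem of Hitchin~\cite{hitchin1}, the tensor $Q=\frac12[I,J]g^{-1}$ is the real part of a holomorphic Poisson structure $\sigma$ on $(M,I)$.

For $I=J$ one recovers K\"ahler geometry. There, blowing up a compact complex submanifold gives another K\"ahler manifold~\cite{blanchard}, whose metric is a small perturbation of the pulled back one. This leads to the following problem.

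\vspace{0.2cm}
\noindent{\it Question 1.} Let $Y$ be a compact complex submanifold of $(M,I)$, of complex codimension $k\ge2$. When does the blow-up along $Y$ inherit a generalized K\"ahler structure from $M$?

\vspace{0.2cm}
Generalized complex geometry suggests two conditions. The first is
\begin{equation}\label{poisson}
(J-I)(T_yM)\subset T_yY\qquad\text{for all }y\in Y.
\end{equation}
It says that $Y$ is a {\it generalized Poisson submanifold} for one of the two generalized complex structures; replacing $J$ by $-J$ gives the same notion for the other one. Under \eqref{poisson}, $Y$ is a Poisson submanifold for $\sigma$, so each conormal space $N_y^*Y$ is a complex Lie algebra, with $[da,db]=d\{a,b\}$. The second condition is that these algebras be {\it degenerate}, that is, of the form
\begin{equation}\label{degenerate}
[\xi,\eta]=\lambda(\xi)\eta-\lambda(\eta)\xi
\end{equation}
for a linear form $\lambda$ on $N^*_yY$. This is automatic for $k=2$. Bailey, Cavalcanti and van der Leer Dur\'an~\cite{BCL} showed that a generalized complex structure lifts to the blow-up of a generalized Poisson submanifold exactly when the conormal algebras are degenerate.

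Question~1 was first studied by Cavalcanti and Gualtieri~\cite{CG}, who blew up a non-degenerate zero of $\sigma$ in real dimension four. This case is used to reduce the existence problem for bihermitian metrics to minimal surfaces, see~\cite{ABD,FP}. In higher dimensions, van der Leer Dur\'an~\cite{LD} proved that under \eqref{poisson} and \eqref{degenerate} the structure lifts to the blow-up, with a metric which degenerates along the exceptional divisor. He could remove the degeneracy in two situations: when the conormal algebras are abelian, and when $Y$ lies in a compact Poisson divisor. To our knowledge the general case has remained open. We show that no extra hypothesis is needed, and that the two conditions are also necessary.

\begin{thm}\label{main}
Let $(M,g,I,J)$ be a generalized K\"ahler manifold, not necessarily compact, and let $Y$ be a compact connected complex submanifold of $(M,I)$ of codimension $k\ge2$. Let $\pi:(\tM,\tI)\to(M,I)$ be the blow-up along $Y$, with exceptional divisor $E$. The following are equivalent.
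\begin{enumerate}
\item[\rm (a)] There are generalized K\"ahler structures $(g_t,\tI,J_t)$ on $\tM$, for small $t>0$, such that $g_t$ and $J_t$ converge locally uniformly on $\tM$ as $t\to0$, and their limits are equal to $g$ and $J$ on $\tM\setminus E$.
\item[\rm (b)] After replacing $J$ by $-J$ if necessary, $Y$ satisfies \eqref{poisson} and its conormal Lie algebras are degenerate.
\end{enumerate}
Suppose that these conditions hold, and let $U$ be any neighbourhood of $Y$. Then the family in {\rm (a)} can be chosen smooth up to $t=0$, equal to $(g,I,J)$ outside $\pi^{-1}(U)$, and with Poisson tensor the lift of $Q$.
\end{thm}

In particular, every compact generalized Poisson submanifold of complex codimension two can be blown up. Note that (a) concerns structures inherited from $M$. When (b) fails, we make no claim about unrelated generalized K\"ahler structures on $\tM$.

The centre may also be singular, provided that $I+J$ is invertible along it. This always holds for structures of symplectic type, such as those which Goto~\cite{goto} constructed on compact K\"ahler Poisson manifolds.

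\begin{thm}\label{singular}
Let $(M,g,I,J)$ be a generalized K\"ahler manifold, and $Y\subset(M,I)$ a compact analytic subset along which $I+J$ is invertible. Let $\pi:(\tM,\tI)\to(M,I)$ be a proper modification, with $\tM$ smooth, which is biholomorphic over $M\setminus Y$. Suppose that $\sigma$ lifts holomorphically to $\tM$ and that $\cK^{-1}_{\tM}$ is $\pi$-ample. Then $\tM$ carries a family of generalized K\"ahler structures with all the properties listed in Theorem~\ref{main}.
\end{thm}

As in \cite{CG,LD}, we lift the structure to $\tM$ and then deform it by Hitchin's method. A Hamiltonian flow for $Q$ moves one complex structure, and to first order it adds $dd^c$ of the Hamiltonian to the fundamental form. The difficulty is that the natural Hamiltonian, the logarithm of the distance to $Y$, generates a vector field with a pole along $E$ as soon as $\lambda\neq0$. Two ingredients overcome this.

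The first has an analogue in \cite{AD}. There the potential is chosen to transform under the deck group in the same way as the holomorphic volume form, and this makes its flow descend to the Hopf surface. We choose the potential to transform under $\pi$ in the same way as the volume form. The pole of its Hamiltonian field then cancels against that of the modular vector field of $Q$, and what remains is the modular vector field of $\tM$, which is smooth. Flows of this type were used on Fano manifolds in \cite{hitchin2,gualtieri2}. Here only the positivity of $\cK^{-1}_{\tM}$ along the fibres of $\pi$ is needed.

The modular flow changes the structure everywhere, and need not be complete. The second ingredient is to run the modular flow of $M$ backwards first, then lift, and then run the modular flow of $\tM$ forwards for the same time. The two deformations cancel exactly away from $E$.

\section{Generalized K\"ahler geometry -- preliminary results}

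Metrics and $2$-forms are regarded as maps $TM\to T^*M$, by $FX=F(X,\cdot)$, and bivectors as maps $T^*M\to TM$. A star denotes the transpose of an endomorphism. Thus $\omega_I=gI=-I^*g$. On functions, $d^c_Iu=-I^*du$, so that $dd^c_I=2i\partial\bar\partial$. We use three standard facts.

\smallskip
(F1) \cite{gualtieri1} Let $I,J$ be $g$-orthogonal almost complex structures, and consider the subbundles
$$\ell=\{X+gX: X\in T^{0,1}_I\},\qquad m=\{X-gX: X\in T^{0,1}_J\}$$
of $(TM\oplus T^*M)\otimes\C$. Then $(g,I,J)$ is generalized K\"ahler if and only if both $\ell\oplus m$ and $\ell\oplus\bar m$ are closed under the Courant bracket twisted by one and the same closed real $3$-form. For a complex $2$-form $\beta$, the map $e^\beta(X+\xi)=X+\xi+\beta X$ identifies twisted Courant brackets whose twisting forms differ by $d\beta$.

\smallskip
(F2) \cite{bismut,gualtieri1} On a generalized K\"ahler manifold, the Bismut connections $\nabla^I$ and $\nabla^J$ preserve $(g,I)$ and $(g,J)$ respectively. Their torsions are totally skew-symmetric and opposite to each other. Since $dH=0$, their curvatures satisfy $R^J(X_1,X_2,X_3,X_4)=R^I(X_3,X_4,X_1,X_2)$.

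\smallskip
(F3) \cite{hitchin1} The bivector $Q=\frac12[I,J]g^{-1}$ is the real part of a holomorphic Poisson structure on $(M,I)$, and also of one on $(M,J)$. In particular, $IQ=QI^*$ and $JQ=QJ^*$.

\smallskip
We shall also use the factorization
\begin{equation}\label{factor}
Q=\tfrac12(I-J)(I+J)g^{-1}.
\end{equation}
It shows that $Q$ takes its values in $TY$ along a submanifold satisfying \eqref{poisson}.

Let $J$ be a complex structure and $Q$ a bivector with $JQ=QJ^*$. We call a closed real $2$-form $F$ {\it admissible} for $(J,Q)$ if
\begin{equation}\label{admissible}
FJ+J^*F+FQF=0 .
\end{equation}
Putting $J'=J+QF$, we have $J'^*=J^*+FQ$, and \eqref{admissible} reads $FJ'+J^*F=0$. It implies $J'^2=-1$. Moreover,
\begin{equation}\label{sum}
\begin{gathered}
\text{if $F_1$ is admissible for $(J,Q)$ and $F_2$ for $(J+QF_1,Q)$,}\\
\text{then $F_1+F_2$ is admissible for $(J,Q)$,}
\end{gathered}
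\end{equation}
as one sees by adding the two equations.

The following deformation result is due to Gualtieri~\cite{gualtieri3}; see also \cite{GS}, and \cite{APS} for recent applications of such deformations. We include the proof because the signs matter.

\begin{prop}\label{deformation}
Let $(g,I,J)$ be generalized K\"ahler, and let $F$ be admissible for $(J,Q)$. Put
\begin{equation}\label{new}
J'=J+QF,\qquad g'=g-\tfrac12(FI-I^*F),
\end{equation}
so that $g'(X,X)=g(X,X)+F(X,IX)$. If $g'$ is positive definite, then $(g',I,J')$ is generalized K\"ahler, with the same Poisson tensor $Q$.
\end{prop}

\begin{proof}
The tensor $g'$ is symmetric. Using $gQ=\frac12[I^*,J^*]$ and $FJ'=-J^*F$, we find
$$g'I=gI+\tfrac12(F+I^*FI),\qquad g'J'=gJ-\tfrac12(J^*I^*F+FIJ+FIQF).$$
Both are skew-symmetric, so $I$ and $J'$ are $g'$-orthogonal. Also $Qg'=\frac12[I,J]+\frac12[I,QF]=\frac12[I,J']$.

Let $\ell',m'$ be the bundles attached to $(g',I,J')$ in (F1). Consider the real $2$-form $B=-\frac12(FI+I^*F)$ and the map $T=e^{B-iF}$. We have $B+g'=g-FI$ and $B-g'=-g-I^*F$. The first identity gives $T(X+g'X)=X+gX$ for $X\in T_I^{0,1}$, that is, $T\ell'=\ell$.

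For an arbitrary complex vector $X$, put
$$W=g^{-1}FX,\qquad X_1=\tfrac12(I-i)W\in T^{0,1}_I,\qquad X_2=X-X_1.$$
The second identity gives
$$T(X-g'X)=X-gX-(I^*+i)FX=(X_1+gX_1)+(X_2-gX_2).$$
If $X$ is replaced by $J'X$, then $W$ is replaced by $-g^{-1}J^*FX=JW$. Hence $X_2$ is replaced by
$$JX+\tfrac12[I,J]W-\tfrac12(I-i)JW=JX_2 .$$
So the map $X\mapsto X_2$ intertwines $J'$ and $J$. It follows that $T$ maps $\ell'\oplus m'$ into $\ell\oplus m$, and $\ell'\oplus\bar m'$ into $\ell\oplus\bar m$. All four bundles have the same rank, so these inclusions are equalities. As $d(B-iF)=dB$ is real, the claim follows from (F1).
\end{proof}

Admissible forms are produced by flows. Let $(N,J)$ be a complex manifold, $Q$ the real part of a holomorphic Poisson structure, and $\mu$ a smooth positive density. In holomorphic coordinates write $\mu=e^{-u}\mu_0$, with $\mu_0$ the Lebesgue density. Then
$$\rho(J,\mu)=dd^c_Ju$$
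is a globally defined closed $(1,1)$-form, which we call the {\it Ricci form} of $\mu$. Up to a constant, it is the curvature of the Chern connection which $\mu$ defines on the canonical bundle. It is therefore natural under diffeomorphisms, and it depends smoothly on parameters when $J$ does.

The {\it modular vector field} $Z$ of $(Q,\mu)$ is defined by
$$Zf=-{\rm div}_\mu(Q\,df).$$
It does not depend on $J$, and it preserves both $Q$ and $\mu$, see \cite{weinstein}. Since ${\rm div}_{e^{-v}\mu}V={\rm div}_\mu V-dv(V)$,
\begin{equation}\label{change}
\text{the modular vector field of $(Q,e^{-v}\mu)$ is } Z-Q\,dv .
\end{equation}

The next lemma is Hitchin's construction~\cite{hitchin2}, in the form given to it in \cite{gualtieri2}.

\begin{lemma}\label{flow}
Let $\phi_t$ be the local flow of $Z$, and $\rho=\rho(J,\mu)$. Then, wherever it is defined, the form
$$F_t=\int_0^t\phi_s^*\rho\,ds$$
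is admissible for $(J,Q)$, and $J+QF_t=\phi_t^*J$.
\end{lemma}

\begin{proof}
We first show that $\cL_ZJ=Q\rho$. In holomorphic coordinates, $Z=Z_0-Q\,du$ by \eqref{change}, where $Z_0$ is the modular vector field of $\mu_0$. Up to a constant, $Z_0$ is the real part of the divergence of a holomorphic bivector, so $\cL_{Z_0}J=0$.

Let $D$ be the coordinate derivative and $S$ the coordinate Hessian of $u$. For any vector field $V$ we have $(\cL_VJ)X=JD_XV-D_{JX}V$. Take $V=Q\,du$. The terms containing $DQ$ cancel, because $Q$ is holomorphic and so $D_{JX}Q=JD_XQ$. This leaves
$$\cL_{Q\,du}J=Q(J^*S-SJ)=-Q\,dd^c_Ju,$$
which proves that $\cL_ZJ=Q\rho$.

Put $J_t=\phi_t^*J$ and $\rho_t=\phi_t^*\rho$. As $\phi_t$ preserves $Q$, we get $\dot J_t=Q\rho_t$, whence $J_t=J+QF_t$. The form $F_t$ is closed and vanishes at $t=0$. Finally,
$$\frac{d}{dt}\big(F_tJ_t+J^*F_t\big)=\rho_tJ_t+(J^*+F_tQ)\rho_t=\rho_tJ_t+J_t^*\rho_t=0,$$
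since $\rho_t$ has type $(1,1)$ for $J_t$.
\end{proof}

We conclude with the property of generalized Poisson submanifolds which allows us to lift $J$. The lifting itself was proved in \cite{LD}; the Bismut connections give a short direct argument.

\begin{lemma}\label{ideal}
Let $Y\subset(M,I)$ be a complex submanifold satisfying \eqref{poisson}, given locally by $z_1=\dots=z_k=0$ in $I$-holomorphic coordinates. Put $A=J-I$. Then locally
$$A^*dz_a=\sum_{b=1}^kz_b\,\eta_{ab},\qquad 1\le a\le k,$$
for some smooth complex $1$-forms $\eta_{ab}$.
\end{lemma}

The point is that no term in $\bar z_b$ occurs.

\begin{proof}
By (F2), the curvature of $\nabla^J$ has type $(1,1)$ with respect to $I$. By the Koszul--Malgrange theorem~\cite{KM}, the $(0,1)$-part of $\nabla^J$ with respect to $I$ is therefore a holomorphic structure on the bundle $T^*M\otimes\C$ over $(M,I)$.

Let $z$ be an $I$-holomorphic function. The torsions of $\nabla^I$ and $\nabla^J$ are opposite and $dz$ is closed, so
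$$(\nabla^J_Xdz)(W)=(\nabla^I_Wdz)(X).$$
The form $\nabla^I_Wdz$ has type $(1,0)$ for $I$, so the right-hand side vanishes for $X\in T^{0,1}_I$. Thus $dz$ is a holomorphic section. Since $\nabla^JJ=0$, so is $A^*dz=(J^*-i)dz$. For $z=z_a$ this section vanishes along $Y$, by \eqref{poisson}. Its components in a local holomorphic frame then belong to the ideal $(z_1,\dots,z_k)$.
\end{proof}

\begin{rem}\label{brackets}
In \cite{BCL,LD} the conormal bracket is defined by the real Poisson tensor of the generalized complex structure, which is $P=\frac12(I-J)g^{-1}$ up to sign. By \eqref{factor}, $Q=-P(I+J)^*$. Hence
$$Q(dz_a,dz_b)=-2iP(dz_a,dz_b)-P(A^*dz_a,dz_b).$$
The last term vanishes to second order along $Y$, because both $A^*dz_a$ and $P\,dz_b$ vanish there. So the two brackets are proportional, and our notion of degeneracy agrees with theirs.
\end{rem}

\section{Modifications of generalized K\"ahler manifolds -- Proof of Theorems~\ref{main} and~\ref{singular}}

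In this section $\pi:(\tM,\tI)\to(M,I)$ is a proper modification, biholomorphic over the complement of a compact analytic set $Y$, and $E=\pi^{-1}(Y)$. We identify $\tM\setminus E$ with $M\setminus Y$. This set is dense in $\tM$, so any identity between smooth tensors on $\tM$ may be checked there.

Both theorems rest on the following criterion.

\begin{prop}\label{criterion}
Suppose that $J$ and $Q$ extend to smooth tensors $\tJ$ and $\tQ$ on $\tM$. Let $U$ be a neighbourhood of $Y$, and $C\subset U$ a compact set containing $Y$. Let $\mu$ and $\tmu$ be smooth positive densities on $M$ and $\tM$ which agree outside $C$. Suppose that $\trho=\rho(\tJ,\tmu)$ satisfies
\begin{equation}\label{positive}
\trho(X,\tI X)>0\qquad\text{for all non-zero }X\in\ker d\pi .
\end{equation}
Then there is a smooth family $(g_t,J_t)$, $0\le t<\varepsilon$, which starts at $(\pi^*g,\tJ)$ and equals $(g,J)$ outside $\pi^{-1}(U)$, such that for $t>0$ the structure $(g_t,\tI,J_t)$ is generalized K\"ahler with Poisson tensor $\tQ$.
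\end{prop}

\begin{proof}
By density, $\tJ$ is a complex structure, so $\trho$ is defined. We may assume that $U$ is open and relatively compact. Choose a relatively compact open set $U'\supset\overline U$, and a compact neighbourhood $C'\subset U$ of $C$. Let $Z$ and $\tZ$ be the modular vector fields of $(Q,\mu)$ and $(\tQ,\tmu)$, with local flows $\phi_s$ and $\tilde\phi_s$. They agree outside $C$. Put $\rho=\rho(J,\mu)$.

\smallskip
{\it The flow on $M$.} For small $|s|$, Lemma~\ref{flow} gives a form $F_s=\int_0^s\phi_\tau^*\rho\,d\tau$ on $U'$ which is admissible for $(J,Q)$. By density, $\pi^*F_s$ is admissible for $(\tJ,\tQ)$. Put
$$\tJ^s=\tJ+\tQ\,\pi^*F_s .$$
This is a smooth family of tensors on $\pi^{-1}(U')$. Away from $E$ we have $(\tJ^s,\tQ)=\phi_s^*(J,Q)$. By density again, $\tJ^s$ is a complex structure, for which $\tQ$ is the real part of a holomorphic Poisson structure. Let $\trho^{\,s}=\rho(\tJ^s,\tmu)$. This form depends smoothly on $s$, and $\trho^{\,0}=\trho$. Since $\phi_s$ preserves $\mu$,
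\begin{equation}\label{outside}
\trho^{\,s}=\phi_s^*\rho\qquad\text{on }U'\setminus C.
\end{equation}

\smallskip
{\it The flow on $\tM$.} We now take $s=-t$ and apply Lemma~\ref{flow} to $(\tJ^{-t},\tQ,\tmu)$, whose modular vector field is $\tZ$. By \eqref{sum}, for small $t\ge0$ the form
$$\Phi_t=\pi^*F_{-t}+\int_0^t\tilde\phi_\tau^*\,\trho^{\,-t}\,d\tau$$
is admissible for $(\tJ,\tQ)$ on $\pi^{-1}(U)$. For small $t$, the trajectories which start in $U\setminus C'$ stay in $U'\setminus C$ up to time $t$. So on $U\setminus C'$, by \eqref{outside},
$$\int_0^t\tilde\phi_\tau^*\,\trho^{\,-t}\,d\tau=\int_0^t\phi_{\tau-t}^*\rho\,d\tau=-F_{-t},$$
and $\Phi_t$ vanishes there. We extend $\Phi_t$ by zero to all of $\tM$. It is smooth in $t$, and
\begin{equation}\label{derivative}
\Phi_0=0,\qquad \frac{\partial\Phi_t}{\partial t}\Big|_{t=0}=\trho-\pi^*\rho\quad\text{on }\pi^{-1}(U).
\end{equation}

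\smallskip
{\it Positivity.} Define
$$J_t=\tJ+\tQ\Phi_t,\qquad g_t=\pi^*g-\tfrac12\big(\Phi_t\tI-\tI^*\Phi_t\big).$$
Outside $\pi^{-1}(C')$ these tensors are equal to $J$ and $g$. Let $\Sigma$ be the compact set of vectors based in $\pi^{-1}(C')$ which have length one for an auxiliary metric. On $\Sigma$ consider
$$f_t(X)=g_t(X,X)=\pi^*g(X,X)+\Phi_t(X,\tI X).$$
The function $f_0$ is non-negative, and its zero set is $\Sigma_0=\Sigma\cap\ker d\pi$. The form $\pi^*\rho$ vanishes on $\ker d\pi$. So \eqref{positive} and \eqref{derivative} give $\partial_tf_t>0$ on $\Sigma_0$ at $t=0$. By compactness, this inequality holds for all small $t$ on a fixed open neighbourhood $N$ of $\Sigma_0$, and therefore $f_t>0$ on $N$ for small $t>0$. On $\Sigma\setminus N$ the function $f_0$ has a positive lower bound. Hence $g_t$ is positive definite for all small $t>0$.

By Proposition~\ref{deformation}, $(g_t,\tI,J_t)$ is generalized K\"ahler on $\tM\setminus E$, with Poisson tensor $Q$. The defining equations then hold on all of $\tM$, by density.
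\end{proof}

We turn to the blow-up of a submanifold. Choose $I$-holomorphic coordinates $(z_1,\dots,z_k,y_1,\dots,y_{n-k})$ with $Y=\{z=0\}$. Up to a permutation of the $z_a$, each point of $E$ has a chart with coordinates $(w,v_2,\dots,v_k,y)$ in which
\begin{equation}\label{chart}
z_a=wv_a\quad(1\le a\le k),\qquad v_1=1,\qquad E=\{w=0\}.
\end{equation}
The kernel of $d\pi$ is zero outside $E$. Along $E$ it is the tangent space to the fibres $\pi^{-1}(y)\cong\PP^{k-1}$.

We use the following criterion of Polishchuk~\cite[\S8]{polishchuk}: {\it a holomorphic Poisson structure lifts holomorphically to the blow-up of a submanifold $Y$ of codimension at least two if and only if $Y$ is a Poisson submanifold whose conormal Lie algebras are degenerate.}

\begin{lemma}\label{lift}
Suppose that $Y$ satisfies \eqref{poisson} and has degenerate conormal Lie algebras. Then the hypotheses of Proposition~\ref{criterion} can be satisfied for every neighbourhood $U$ of $Y$.
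\end{lemma}

\begin{proof}
The tensor $Q$ extends by Polishchuk's criterion. To extend $J$, it is enough to show that $A^*=J^*-I^*$ sends the differentials of the coordinates \eqref{chart} to smooth forms; their conjugates are then covered too, as $A$ is real. The forms $A^*dw=A^*dz_1$ and $A^*dy_j$ are pulled back from $M$. For the others, Lemma~\ref{ideal} gives
$$A^*dv_a=\frac{A^*dz_a-v_aA^*dz_1}{w}=\sum_bv_b\,(\pi^*\eta_{ab}-v_a\pi^*\eta_{1b}),$$
which is smooth.

Cover $Y$ by finitely many charts $(z^\alpha,y^\alpha)$ as above, contained in $U$. Choose a partition of unity $\chi_0+\sum_\alpha\chi_\alpha=1$ on $M$, where $\chi_\alpha$ has compact support in the chart $\alpha$ and $\chi_0$ vanishes near $Y$. Put
$$h=\chi_0+\sum_\alpha\chi_\alpha|z^\alpha|^2 .$$
This function is positive outside $Y$, and equal to $1$ outside a compact set $C\subset U$ containing $Y$. Near any point of $Y$ it has the form $\sum h_{ab}z_a\bar z_b$, with $(h_{ab})$ a smooth positive definite hermitian matrix. In the chart \eqref{chart} we thus have $h=|w|^2h'$, where $h'=\sum h_{ab}v_a\bar v_b$ is smooth and positive.

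Fix a positive density $\mu$ on $M$. The real Jacobian of $\pi$ is $|w|^{2(k-1)}$, so
$$\tmu=h^{1-k}\,\pi^*\mu$$
extends to a smooth positive density on $\tM$. It agrees with $\mu$ outside $C$. Away from $E$, in the chart \eqref{chart},
\begin{equation}\label{ricci}
\frac{\trho-\pi^*\rho(J,\mu)}{k-1}=dd^c_J\log h=dd^c_{\tI}\log h'-d\big(A^*d\log h\big).
\end{equation}
By Lemma~\ref{ideal} and its conjugate, $A^*dh=\sum z_a\bar z_b\,\zeta_{ab}$ for some smooth $1$-forms $\zeta_{ab}$ defined locally on $M$. Hence
$$A^*d\log h=\sum_{a,b}\frac{v_a\bar v_b}{h'}\,\pi^*\zeta_{ab}.$$
This form is smooth across $E$, and it restricts to zero on each fibre $\pi^{-1}(y)$. So does its differential. The two ends of \eqref{ricci} are therefore equal on $E$ as well, and the restriction of $\trho$ to $\pi^{-1}(y)$ is
$$(k-1)\,dd^c_{\tI}\log\sum h_{ab}(y)v_a\bar v_b .$$
As $k\ge2$, this is a positive multiple of a Fubini--Study form, which proves \eqref{positive}.
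\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Replacing $J$ by $-J$ preserves the generalized K\"ahler equations and changes the sign of $Q$. So Lemma~\ref{lift} and Proposition~\ref{criterion} show that (b) implies (a), together with the last assertion of the theorem.

Conversely, assume (a), and let $J_0$ be the limit of $J_t$. It is continuous and equal to $J$ outside $E$, so $d\pi\circ J_0=J\circ d\pi$ everywhere. Hence the image of $d\pi$ at any point is $J$-invariant.

Identify the normal space of $Y$ at $y$ with $N_y=(T_yY)^\perp$. A point of $E$ over $y$ is an $I$-complex line $L\subset N_y$, and the image of $d\pi$ at this point is $T_yY\oplus L$. Since $k\ge2$, the intersection of these spaces is $T_yY$, which is therefore $J$-invariant. As $J$ is orthogonal, every line $L$ is $J$-invariant too. A Euclidean plane has only two orthogonal complex structures, so $J=\pm I$ on $L$. The sign is a continuous function on the connected manifold $E$, hence constant, and we may assume it is $+$. Then $J-I$ vanishes on $N_y$ and preserves $T_yY$. This is \eqref{poisson}.

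Let $\sigma_t$ be the holomorphic Poisson structure on $(\tM,\tI)$ with real part $\frac12[\tI,J_t]g_t^{-1}$. It converges to $\sigma$ locally uniformly on $\tM\setminus E$. Cauchy's formula in the variable $w$ of \eqref{chart} shows that it converges locally uniformly on $\tM$. The limit is a holomorphic lift of $\sigma$. By Polishchuk's criterion, the conormal Lie algebras are degenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{singular}]
We check the hypotheses of Proposition~\ref{criterion}. By assumption, $Q$ extends. Near $Y$ the $2$-form $\Psi=-2g(I+J)^{-1}$ is smooth, and \eqref{factor} gives $A=J-I=Q\Psi$. Thus $J$ extends, as $\tJ=\tI+\tQ\,\pi^*\Psi$.

Since $\cK_{\tM}^{-1}$ is $\pi$-ample, $Y$ is covered by finitely many open sets $V_\alpha\subset U$ with the following property: for some $r\geq 1$, sections $s_0,\dots,s_N$ of $\cK_{\tM}^{-r}$ without common zeros define, together with $\pi$, an embedding of $\pi^{-1}(V_\alpha)$ in $V_\alpha\times\PP^N$. The expression $\mu_\alpha=(\sum|s_j|^2)^{-1/r}$ is a positive density on $\pi^{-1}(V_\alpha)$. The form $\rho(\tI,\mu_\alpha)$ is a positive multiple of the pull-back of the Fubini--Study form, so it is positive on $\ker d\pi$.

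Take a density $\mu$ on $M$, and a partition of unity $\chi_0+\sum\chi_\alpha=1$ as in the proof of Lemma~\ref{lift}, now subordinate to the $V_\alpha$. Put
$$\tmu=(\pi^*\mu)^{\chi_0}\prod_\alpha\mu_\alpha^{\chi_\alpha}.$$
This is a smooth positive density, equal to $\mu$ outside a compact subset of $U$. The functions $\chi_\alpha$ are pulled back from $M$, so the terms of $\rho(\tI,\tmu)$ which contain their derivatives vanish on pairs of vectors in $\ker d\pi$. On such pairs, $\rho(\tI,\tmu)=\sum\chi_\alpha\,\rho(\tI,\mu_\alpha)$. So $\rho(\tI,\tmu)$ is positive on $\ker d\pi$.

It remains to replace $\tI$ by $\tJ$ in the Ricci form. Outside $E$, write $\tmu=e^{-v}\mu$. Then
\begin{equation}\label{compare}
\rho(\tJ,\tmu)-\rho(\tI,\tmu)=\pi^*\big(\rho(J,\mu)-\rho(I,\mu)\big)-d(A^*dv).
\end{equation}
We have $A^*=\Psi Q$, and $Q\,dv=Z-\tZ$ by \eqref{change}. So, near $E$,
$$A^*dv=\pi^*(\Psi Z)-(\pi^*\Psi)\tZ .$$
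This form is smooth across $E$, and locally it is a finite sum $\sum f_j\,\pi^*\zeta_j$, with smooth functions $f_j$ on $\tM$ and $1$-forms $\zeta_j$ on $M$. Its differential therefore vanishes on pairs of vectors in $\ker d\pi$. By \eqref{compare}, the two Ricci forms agree on such pairs, and \eqref{positive} follows.
\end{proof}

\begin{rem}\label{example}
The cancellation of poles can be seen in an example. On $\C^k$, consider
$$\sigma=\frac{\partial}{\partial z_1}\wedge\sum_{a\ge2}z_a\frac{\partial}{\partial z_a}.$$
By \cite{gualtieri2}, a small ball about the origin carries a generalized K\"ahler structure whose Poisson tensor is a multiple of ${\rm Re}\,\sigma$, with $J=I$ at $Y=\{0\}$. The conormal algebra is degenerate but not abelian, and the ball contains no compact divisor. So neither of the two situations of \cite{LD} occurs.

In the chart \eqref{chart}, the Hamiltonian field of $\log|z|^2$ has the pole $w^{-1}\sum_{a\ge2}v_a\,\partial/\partial v_a$. The divergence of $\sigma$ is $\pm(k-1)\,\partial/\partial z_1$. It does not vanish on $Y$, and
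$$\frac{\partial}{\partial z_1}=\frac{\partial}{\partial w}-\frac1w\sum_{a\ge2}v_a\frac{\partial}{\partial v_a}$$
has the same pole, up to sign. The coefficient $k-1$ in the potential, which is dictated by the Jacobian of $\pi$, is exactly the one which makes the two poles cancel.
\end{rem}

\begin{rem}\label{conformal}
Because the construction is supported in $\pi^{-1}(U)$, the metric only has to be conformal to a generalized K\"ahler one in a neighbourhood of $Y$. One rescales it there, applies Theorem~\ref{main}, and scales back. Thus, when $Y$ satisfies (b), the blow-up of a locally conformally generalized K\"ahler manifold is again of this kind, provided that the closed $1$-form defined by the local conformal factors is exact near $Y$.
\end{rem}

\end{document}
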